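\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\rr}{\mathbb R}
\newcommand{\sph}{\mathbb S}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{Vol}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\title{Stable minimal submanifolds with flat normal bundle in $\rr^{n+q}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study stable minimal $n$-submanifolds of any codimension whose normal
bundle has a parallel frame. For $n\le 6$ we prove that such a submanifold is
flat if it is a regular cone, or if it is proper and has Euclidean volume
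growth. In higher dimensions, along a sequence with bounded volume, the
curvature stays bounded off a set of dimension $n-7$. We also show that for a
closed minimal $n$-submanifold of a sphere with such a normal bundle, other than a
great sphere, the first Jacobi eigenvalue is at most $-2n$, with equality only
for products of spheres. The dimension bounds are sharp.
\end{abstract}

\section{Introduction}

Stable minimal hypersurfaces of low dimension are flat. This fails in higher
codimension, since every complex curve in $\mathbb C^2$ minimizes area. One
feature of a two-sided hypersurface which a nonlinear complex curve lacks is
that its normal bundle is trivialized by parallel sections. We will show that
this feature is enough to recover the classical regularity theory.
We first fix the terminology.

Let $M^n$ be an immersed minimal submanifold of $\rr^{n+q}$ with second
fundamental form $A$. For a normal field $\xi$, write $A^\xi=\la A,\xi\ra$.
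We call $M$ {\it stable} if
\begin{equation}\label{stable}
 \int_M|A^\xi|^2\le\int_M|\nabla^\perp\xi|^2
\end{equation}
for all compactly supported normal fields $\xi$. As in \cite{wa}, we call $M$
{\it super stable} if
\begin{equation}\label{super}
 \int_M|A|^2f^2\le\int_M|\nabla f|^2
\end{equation}
for all compactly supported functions $f$. The normal bundle is {\it globally
flat} if it has a parallel orthonormal frame defined on all of $M$. For $q=1$
this means that $M$ is two-sided. For simply connected $M$ it means that the
normal curvature vanishes.

Super stability implies stability, and the two agree for two-sided
hypersurfaces. For $q\ge2$ they differ, even when the normal bundle is
globally flat. For instance, the minimal cone over
$\sph^2\times\sph^2\times\sph^2$ in $\rr^9$ satisfies (\ref{stable}) but not
(\ref{super}), see Remark \ref{example}.

For two-sided hypersurfaces, Simons \cite{si} proved that a stable regular
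cone of dimension $n\le6$ is flat. His proof rests on the bound
$\lambda_1\le-2n$ for the Jacobi operator of a closed minimal hypersurface of
$\sph^{n+1}$ which is not totally geodesic. The case of equality was settled
in \cite{wu,pe}. A complete stable hypersurface with Euclidean volume growth is
flat by Schoen, Simon and Yau \cite{ssy} for $n\le5$, and by Schoen and Simon
\cite{ss} (embedded) and Bellettini \cite{be} (properly immersed) for $n=6$.
The last two papers also give compactness away from a set of dimension $n-7$.
It is now known that the growth assumption can be dropped, see
\cite{dcp,fs} for $n=2$ and \cite{cl,clms,ma,hlw} for $n=3,4,5,6$. For
$n\ge7$ there are nonflat examples \cite{bdg,hs}.

In higher codimension, estimates of Schoen--Simon--Yau type for flat normal
bundles were obtained by Smoczyk, Wang and Xin \cite{swx} and by Fr\"ohlich
and Winklmann \cite{fw}, see also \cite{xi}. These results concern graphs, or
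use a similar condition on the Gauss map, and the proofs depend on the fact
that (\ref{super}) then holds. To our knowledge, it has remained open whether
the theory holds up to dimension six under the variational condition
(\ref{stable}). The difficulty is that $|A|$ is not a normal field, while
testing (\ref{stable}) with multiples of parallel fields loses a factor equal
to the codimension.

We answer this question for globally flat normal bundles. Stable regular cones
of dimension $n\le6$ are flat (Corollary \ref{cones}), and so are stable proper
submanifolds of dimension $n\le 6$ with Euclidean volume growth (Theorem
\ref{bernstein}). In all dimensions, compactness holds away from a set of
dimension $n-7$ (Theorem \ref{compact}). In spheres we have $\lambda_1\le-2n$,
with equality exactly for products of spheres (Theorem \ref{eigen}). We do not
remove the volume growth assumption, and we do not treat flat normal bundles
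with nontrivial holonomy, a class which includes the one-sided hypersurfaces.

Our test fields are the columns of the square root of the Gram matrix
$(\la A^\alpha,A^\beta\ra)$. The main point is that, by the Codazzi and Ricci
equations, this square root obeys the same refined Kato inequality as the
function $|A|$ on a hypersurface.

In \S2 we collect the identities which follow from flatness of the normal
bundle. In \S3 we prove the Kato inequality and apply it to the first
eigenvalue. In \S4 we prove a pointwise estimate under a small curvature
integral. In \S5 we show that the integral is small near cones of low
dimension, and we deduce the remaining results.

\section{Flat normal bundle and its Codazzi tensors}

In this section $x:M^n\to\rr^{n+q}$ or $x:M^n\to\sph^{n+q}$ is a minimal
immersion with a parallel orthonormal normal frame $\nu_1,\dots,\nu_q$, and
$c=0$ or $c=1$ is the ambient curvature. Put $A^\alpha=A^{\nu_\alpha}$, and let
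$h^\alpha_{ij}$, $h^\alpha_{ijk}$ be the components of $A^\alpha$,
$\nabla A^\alpha$ in an orthonormal frame.

Each $A^\alpha$ is trace free. Since $\nu_\alpha$ is parallel,
$h^\alpha_{ijk}$ is symmetric in $i,j,k$, and so $\dv A^\alpha=0$. By the Ricci
equation the $A^\alpha$ commute. Hence at each point there is a {\it principal
frame}, in which $h^\alpha_{ij}=\lambda_i^\alpha\delta_{ij}$ for all $\alpha$.
Define a $q\times q$ matrix $G$ and a symmetric tensor $P$ by
$$
G_{\alpha\beta}=\la A^\alpha,A^\beta\ra,\qquad P=\sum_\alpha(A^\alpha)^2 .
$$
Both are nonnegative and have trace $|A|^2$. All norms are Hilbert--Schmidt
norms. For $\xi=\sum\xi_\alpha\nu_\alpha$ we have
$|A^\xi|^2=\sum G_{\alpha\beta}\xi_\alpha\xi_\beta$ and
$|\nabla^\perp\xi|^2=\sum|\nabla\xi_\alpha|^2$.

Parts (iii) and (iv) below are known, compare \cite{si,swx} and \cite{da}. We
include the short proofs.

\begin{prop}\label{basic} With the above notation:
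\begin{itemize}
\item[(i)] $\la\nabla_kA^\alpha,A^\beta\ra=\la A^\alpha,\nabla_kA^\beta\ra$ for
all $k,\alpha,\beta$.
\item[(ii)] $\dv P=\frac12\nabla|A|^2$.
\item[(iii)] Simons' equation takes the form
\begin{equation}\label{simons}
 \tfrac12\Delta|A|^2=|\nabla A|^2+nc|A|^2-|G|^2 .
\end{equation}
\item[(iv)] If $c=0$ and $M$ is connected, then after a constant rotation of
the frame, $\nu_\alpha$ is a constant vector for each $\alpha\ge n$. Thus
$A^\alpha\equiv0$ for $\alpha\ge n$, and $M$ lies in an affine subspace of
dimension at most $2n-1$.
\end{itemize}
\end{prop}

\begin{proof}
By the Codazzi equation,
$$
\big(\dv(A^\alpha A^\beta)\big)_k
=\sum_{i,j}h^\alpha_{jij}h^\beta_{ik}+\sum_{i,j}h^\alpha_{ji}h^\beta_{ikj}
=\la A^\alpha,\nabla_kA^\beta\ra .
$$
Since $A^\alpha A^\beta=A^\beta A^\alpha$, this gives (i). Taking $\alpha=\beta$
and summing gives (ii).

A trace free Codazzi tensor $B$ with eigenvalues $b_i$ satisfies
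$$
\tfrac12\Delta|B|^2=|\nabla B|^2+\tfrac12\sum_{i,j}K_{ij}(b_i-b_j)^2,
$$
where $K_{ij}$ are the sectional curvatures in an eigenframe. Take
$B=A^\alpha$ and a principal frame. Then
$K_{ij}=c+\sum_\beta\lambda_i^\beta\lambda_j^\beta$ for $i\ne j$, and the last
term equals $nc|A^\alpha|^2-\sum_\beta G_{\alpha\beta}^2$. This proves (iii).

For (iv), let $K_p=\{\theta\in\rr^q:\sum\theta_\alpha A^\alpha(p)=0\}$. Trace
free diagonal matrices form a space of dimension $n-1$, so $K_p$ has
codimension at most $n-1$. Let $U$ be a connected open set on which $\dim K_p$
takes its least value, and let $\theta$ be a smooth local section of $K$ over
$U$. Differentiate $\sum\theta_\alpha A^\alpha=0$, pair with $A^\beta$ and use
(i). We get
$$
\Big\la\sum_\alpha(\nabla_k\theta_\alpha)A^\alpha,A^\beta\Big\ra
=-\Big\la\sum_\alpha\theta_\alpha A^\alpha,\nabla_kA^\beta\Big\ra=0
$$
for all $\beta$. So $\nabla_k\theta\in K$, and $K$ is a fixed subspace on $U$.
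For $\theta$ in this subspace, $\sum\theta_\alpha\nu_\alpha$ equals a constant
vector $e$ on $U$. The harmonic function $\la x,e\ra$ is constant on $U$, hence
on $M$. So $e$ is a parallel normal field on $M$, and it equals
$\sum\theta_\alpha\nu_\alpha$ everywhere.
\end{proof}

\section{Simons' equation and the first eigenvalue}

We keep the assumptions of \S2. As is done for hypersurfaces in \cite{ssy} and
\cite{tz}, we split off from $|\nabla A|^2$ a nonnegative remainder, whose
integral will be controlled by the second variation. At each point, let $\Pi$
be the orthogonal projection of the symmetric $2$-tensors onto the span of
$A^1,\dots,A^q$. Define the Borel function
$$
E=|\nabla A|^2-\sum_{\alpha,k}|\Pi\nabla_kA^\alpha|^2 .
$$
For $\e>0$ let $Q_\e=(G+\e I)^{1/2}$. This is a smooth symmetric matrix
function, and
\begin{equation}\label{Q}
 |Q_\e|^2=|A|^2+q\e,\qquad \tr(Q_\e GQ_\e)\ge|G|^2 .
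\end{equation}

\begin{lem}\label{kato}
At every point,
\begin{equation}\label{kato1}
 |\nabla Q_\e|^2\le|\nabla A|^2-E,
\end{equation}
and for every tangent vector $X$,
\begin{equation}\label{kato2}
 E\ge-2\la X,\nabla|A|^2\ra-2|A|^2|X|^2-2nP(X,X).
\end{equation}
Where $|A|>0$ we have
\begin{equation}\label{kato3}
 |\nabla A|^2-|\nabla|A||^2\ge E\ge\frac2n|\nabla|A||^2 .
\end{equation}
Moreover, $E$ vanishes only at points where $\nabla A=0$.
\end{lem}

\begin{proof}
Fix a point. A constant rotation of the normal frame changes none of the
quantities above, so we may assume that $G$ is diagonal at this point. Then
the $A^\alpha$ are mutually orthogonal there, and $Q_\e$ is diagonal with
entries $\sigma_\alpha=(|A^\alpha|^2+\e)^{1/2}$. Fix $k$ and let
$\tau_{\alpha\beta}=\la\nabla_kA^\alpha,A^\beta\ra$. By Proposition
\ref{basic}(i), $\tau$ is symmetric and $\nabla_kG=2\tau$. Differentiating
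$Q_\e^2=G+\e I$ gives
$(\nabla_kQ_\e)_{\alpha\beta}=2\tau_{\alpha\beta}/(\sigma_\alpha+\sigma_\beta)$.
Since $4(a+b)^{-2}\le\frac12(a^{-2}+b^{-2})$ for $a,b>0$, the symmetry of
$\tau$ yields
$$
|\nabla_kQ_\e|^2\le\sum_{\alpha,\beta}\frac{\tau_{\alpha\beta}^2}{\sigma_\beta^2}
\le\sum_\alpha\sum_{\beta:\,A^\beta\ne0}
\frac{\la\nabla_kA^\alpha,A^\beta\ra^2}{|A^\beta|^2}
=\sum_\alpha|\Pi\nabla_kA^\alpha|^2 .
$$
Summing over $k$ proves (\ref{kato1}).

In a principal frame, the range of $\Pi$ consists of diagonal matrices. Hence
\begin{equation}\label{offdiag}
 E\ge\sum_{\alpha,k}\sum_{i\ne j}(h^\alpha_{ijk})^2
 \ge2\sum_\alpha\sum_{i\ne k}(h^\alpha_{iik})^2 .
\end{equation}
If $E=0$, then all components other than $h^\alpha_{kkk}$ vanish. These vanish
too, because $\sum_ih^\alpha_{iik}=0$. By minimality we also have
$$
\tfrac12\nabla_k|A|^2=\sum_\alpha\sum_{i:\,i\ne k}
(\lambda_i^\alpha-\lambda_k^\alpha)h^\alpha_{iik},\qquad
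\sum_{\alpha,i}(\lambda_i^\alpha-\lambda_k^\alpha)^2=|A|^2+nP_{kk}.
$$
Together with (\ref{offdiag}), these give
\begin{align*}
0&\le2\sum_\alpha\sum_{i\ne k}
\big(h^\alpha_{iik}+X_k(\lambda_i^\alpha-\lambda_k^\alpha)\big)^2\\
&\le E+2\la X,\nabla|A|^2\ra+2|A|^2|X|^2+2nP(X,X),
\end{align*}
which is (\ref{kato2}).

Since the $A^\alpha$ are trace free, $P(X,X)\le\frac{n-1}n|A|^2|X|^2$. So the
choice $X=-\nabla|A|/(n|A|)$ in (\ref{kato2}) gives the second inequality in
(\ref{kato3}). The first follows from
$|A|\nabla_k|A|=\sum_\alpha\la\Pi\nabla_kA^\alpha,A^\alpha\ra$ and the
Cauchy--Schwarz inequality.
\end{proof}

\begin{rem}
For an arbitrary matrix function $B$, the inequality of Araki and Yamagami
\cite{ay} gives only $|\nabla(B^TB)^{1/2}|^2\le2|\nabla B|^2$, and the factor $2$
is sharp. Proposition \ref{basic}(i) is what removes it.
\end{rem}

For a closed minimal submanifold $M^n$ of $\sph^{n+q}$, the first eigenvalue of
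the Jacobi operator is
$$
\lambda_1=\inf_{\xi\ne0}
\frac{\int_M\big(|\nabla^\perp\xi|^2-|A^\xi|^2-n|\xi|^2\big)}{\int_M|\xi|^2}.
$$

\begin{thm}\label{eigen}
Let $M^n$ be a closed connected minimal submanifold immersed in $\sph^{n+q}$
with globally flat normal bundle. If $M$ is not totally geodesic, then
$\lambda_1\le-2n$. Equality holds if and only if $M$ covers a product
\begin{equation}\label{product}
 \sph^{n_1}\big(\sqrt{n_1/n}\big)\times\dots\times
 \sph^{n_s}\big(\sqrt{n_s/n}\big),\qquad n_1+\dots+n_s=n,\quad s\ge2,
\end{equation}
lying in a great sphere $\sph^{n+s-1}$.
\end{thm}

\begin{proof}
Use the $q$ test fields $\sum_\alpha(Q_\e)_{\alpha\beta}\nu_\alpha$ and sum over
$\beta$. By (\ref{Q}), (\ref{kato1}) and the integral of (\ref{simons}),
$$
\lambda_1\int_M(|A|^2+q\e)\le\int_M\big(|\nabla A|^2-E-|G|^2-n|A|^2\big)
=-\int_M\big(E+2n|A|^2\big).
$$
Letting $\e\to0$ gives $\lambda_1\le-2n$.

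If equality holds, then $E=0$ almost everywhere, so $\nabla A\equiv0$ by Lemma
\ref{kato}. The rest is classical (see \cite{yi}), and goes as follows. The
common eigenspaces $T_1,\dots,T_s$ of the $A^\alpha$ are parallel
distributions. Let $n_a$ be their ranks. There are parallel normal fields
$\eta_a$ with $A(Y,Z)=\sum_a\la Y_a,Z_a\ra\eta_a$, where $Y_a$ is the component
of $Y$ in $T_a$. Mixed sectional curvatures vanish, so
$1+\la\eta_a,\eta_b\ra=0$ for $a\ne b$. Thus the vectors $\zeta_a=\eta_a-x$ are
mutually orthogonal. If $D$ is the Euclidean derivative and $Z$ is a section of
$T_a$, then
$$
D_YZ=\nabla_YZ+\la Y,Z\ra\zeta_a,\qquad D_Y\zeta_a=-|\zeta_a|^2Y_a .
$$
So the orthogonal subspaces $V_a=T_a\oplus\rr\zeta_a$ of $\rr^{n+q+1}$ are
constant. Minimality says that $\sum n_a\zeta_a=-nx$. Pairing this with
$\zeta_a$ gives $|\zeta_a|^2=n/n_a$. Hence $x\in\bigoplus V_a$, and the
component of $x$ in $V_a$ has length $\sqrt{n_a/n}$. So $x$ is a local isometry
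into (\ref{product}), and therefore a covering.

Conversely, consider (\ref{product}), and let $\xi$ be a normal vector. Then
$|A^\xi|^2=\sum n_a\la\zeta_a,\xi\ra^2\le n|\xi|^2$, with equality for the
parallel field $\xi=\eta_1\neq0$. Hence $\lambda_1=-2n$.
\end{proof}

\begin{cor}\label{cones}
Let $\Sigma^{n-1}$ be a closed connected minimal submanifold of a unit sphere
with globally flat normal bundle. If $2\le n\le6$ and the cone over $\Sigma$ is
stable away from its vertex, then $\Sigma$ is totally geodesic.
\end{cor}

\begin{proof}
By separation of variables, the cone is stable if and only if
$$
\int_0^\infty\big(f'^2+(\lambda_1+n-1)r^{-2}f^2\big)r^{n-1}dr\ge0
$$
for all $f\in C_0^\infty(0,\infty)$. By the sharp Hardy inequality, this means
$\lambda_1+n-1\ge-\frac14(n-2)^2$. If $\Sigma$ is not totally geodesic, then
$\lambda_1\le-2(n-1)$. So $4(n-1)\le(n-2)^2$, which forces $n\ge7$.
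\end{proof}

\begin{rem}\label{example}
The same computation shows that the $n$-dimensional cone over a minimal product
of $s\ge2$ spheres is stable exactly when $n\ge7$. On this cone
$|A|^2=(s-1)(n-1)r^{-2}$. For $n=7$ and $s=3$ the coefficient is
$12>\frac{25}4$, so (\ref{super}) fails.
\end{rem}

\section{Stability and curvature estimates}

In this section $M^n$, $n\ge3$, is a stable minimal submanifold immersed in
$\rr^{n+q}$ with globally flat normal bundle. We write $u=|A|$, and $C$ denotes
constants which depend only on $n$.

\begin{lem}\label{integral}
For every Lipschitz function $\phi$ with compact support,
\begin{align}
 \int_M|G|^2\phi^2&\le\int_M\Big((|\nabla A|^2-E)\phi^2
   +\phi\la\nabla\phi,\nabla u^2\ra+u^2|\nabla\phi|^2\Big),\label{int1}\\
 \int_ME\phi^2&\le\int_Mu^2|\nabla\phi|^2,\label{int2}\\
 \int_Mu^2\phi^2&\le(n-1)\int_M|\nabla\phi|^2,\label{int3}\\
 \int_Mu^4\phi^2&\le C\int_Mu^2|\nabla\phi|^2.\label{int4}
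\end{align}
\end{lem}

\begin{proof}
Apply (\ref{stable}) to $\phi\sum_\alpha(Q_\e)_{\alpha\beta}\nu_\alpha$ and sum
over $\beta$. This gives
$$
\int_M\phi^2\tr(Q_\e GQ_\e)\le\int_M\Big(\phi^2|\nabla Q_\e|^2
+\phi\la\nabla\phi,\nabla|Q_\e|^2\ra+|Q_\e|^2|\nabla\phi|^2\Big).
$$
Using (\ref{Q}) and (\ref{kato1}) and letting $\e\to0$, we get (\ref{int1}). By
(\ref{simons}),
$\int\phi\la\nabla\phi,\nabla u^2\ra=\int(|G|^2-|\nabla A|^2)\phi^2$, so
(\ref{int2}) follows.

For (\ref{int3}), choose the frame of Proposition \ref{basic}(iv) on each
component of $M$, apply (\ref{stable}) to $\phi\nu_\alpha$ for $\alpha\le n-1$,
and sum. Finally, replace $\phi$ by $u\phi$ in (\ref{int3}). Since
$\int|\nabla u|^2\phi^2\le\frac n2\int u^2|\nabla\phi|^2$ by (\ref{kato3}) and
(\ref{int2}), we obtain (\ref{int4}).
\end{proof}

Next we truncate $u$ and use De Giorgi's iteration. This method is due to
Bellettini \cite{be}, who applied it to $|A|$ on hypersurfaces with $n\le6$. An
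absorption based on (\ref{int3}) lets us use it for all $n$.

\begin{lem}\label{truncate}
Let $0<t\le1$ and $v=(u-t)_+$. Let $\gamma=v/u$ where $u>0$, and $\gamma=0$
elsewhere. Then for every Lipschitz function $\eta$ with compact support,
$$
\int_M\gamma|\nabla u|^2\eta^2\le C\int_M\big(v^2|\nabla\eta|^2+v\eta^2\big).
$$
\end{lem}

\begin{proof}
Where $u>0$, put $F=|\nabla A|^2-|\nabla u|^2$, so that $u\Delta u=F-|G|^2$ by
(\ref{simons}). With $\phi=\gamma\eta$, inequality (\ref{int1}) reads
$$
\int_M|G|^2\gamma^2\eta^2\le\int_M(F-E)\gamma^2\eta^2+\int_M|\nabla(v\eta)|^2 .
$$
Integration by parts gives
$$
\int_M|\nabla(v\eta)|^2=\int_M\big(v^2|\nabla\eta|^2-v\eta^2\Delta u\big)
=\int_M\big(v^2|\nabla\eta|^2-(F-|G|^2)\gamma\eta^2\big).
$$
Therefore
$$
\int_M\big(\gamma(1-\gamma)F+\gamma^2E\big)\eta^2
\le\int_M\big(v^2|\nabla\eta|^2+\gamma(1-\gamma)|G|^2\eta^2\big).
$$
By (\ref{kato3}), $F\ge E\ge\frac2n|\nabla u|^2$. Also $|G|^2\le u^4$ and
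$\gamma(1-\gamma)u^4=tu^2v\le u^2v$. Hence
\begin{equation}\label{cacc}
 \frac2n\int_M\gamma|\nabla u|^2\eta^2
 \le\int_Mv^2|\nabla\eta|^2+\int_Mu^2v\eta^2 .
\end{equation}

Let $K=16n^2$. Considering the cases $u\le K$ and $u>K$ separately, we see that
$$
u^2v\le K^2v+\frac4Ku^2(u-2)_+^2 .
$$
Apply (\ref{int3}) to $(u-2)_+\eta$. Since $(u-2)_+\le v$, and
$\gamma\ge\frac12$ where $u>2$, we get
$$
\int_Mu^2(u-2)_+^2\eta^2\le4n\int_M\gamma|\nabla u|^2\eta^2
+2n\int_Mv^2|\nabla\eta|^2 .
$$
As $16n/K=1/n$, the gradient term can be absorbed in the left side of
(\ref{cacc}), and the lemma follows.
\end{proof}

Let $r\geq 0$ be a Lipschitz function on $M$ with $|\nabla r|\le1$, such as an
intrinsic or extrinsic distance, and put $B(R)=\{r<R\}$.

\begin{thm}\label{small}
There is $\e_0=\e_0(n)>0$ with the following property. If $B(R)$ has compact
closure in $M$ and $\int_{B(R)}|A|^2\le\e_0R^{n-2}$, then $|A|\le1/R$ on
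$B(R/2)$.
\end{thm}

\begin{proof}
By scaling, assume $R=1$. For $j\ge0$ let
$$
t_j=1-2^{-j},\qquad R_j=\tfrac12+2^{-j-1},\qquad
I_j=\int_{B(R_j)}(u-t_j)_+^2 .
$$
Fix $j$ and put $d=2^{-j-2}$ and $w=(u-t_{j+1})_+$. Choose $0\le\eta\le1$ with
$\eta=1$ on $B(R_{j+1})$, $\eta=0$ outside $B(R_j)$ and $|\nabla\eta|\le1/d$.
Apply Lemma \ref{truncate} with $t=t_j+d=t_{j+1}-d$. We have $\gamma\ge d$
where $w>0$. Also $v\le(u-t_j)_+$ and $v\le d^{-1}(u-t_j)_+^2$. It follows that
$$
\int_M|\nabla(w\eta)|^2\le Cd^{-3}I_j,\qquad
\vol\{w\eta\ne0\}\le d^{-2}I_j .
$$
The Sobolev inequality of Michael and Simon \cite{ms} on a minimal submanifold
states that $\|f\|_{2n/(n-2)}\le C\|\nabla f\|_2$ for compactly supported $f$.
Combining it with H\"older's inequality,
$$
I_{j+1}\le\int_M(w\eta)^2\le Cd^{-3-\frac4n}I_j^{1+\frac2n}
\le C\,32^jI_j^{1+\frac2n}.
$$
If $I_0$ is smaller than a constant depending only on $n$, then
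$I_j\le32^{-nj/2}I_0$ by induction. So $I_j\to0$, and $u\le1$ on $B(1/2)$.
\end{proof}

\section{Tangent cones and the Bernstein theorem}

It remains to find scales at which Theorem \ref{small} applies. Write $N=n+q$,
and let $B_R(p)$ be the open ball in $\rr^N$, with $B_R=B_R(0)$. Volumes and
integrals are counted with multiplicity. A properly immersed $M$ has {\it
Euclidean volume growth} if $\sup_RR^{-n}\vol(M\cap B_R)<\infty$.

By a {\it cone} we now mean a stationary integral $n$-varifold in $\rr^N$,
possibly zero, which is invariant under dilations. We use the following
standard facts, see \cite{sl} for (a) and \cite{wh} for (b).
\begin{itemize}
\item[(a)] A sequence of minimal $n$-submanifolds, properly immersed in an open
set and with locally bounded volumes, subconverges to a stationary integral
varifold $V$. At each point $V$ has a tangent cone. If a minimal submanifold
$M$ has Euclidean volume growth, then $R_j^{-1}M$ converges to a cone for some
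$R_j\to\infty$.
\item[(b)] (Almgren's stratification.) Let $n\ge7$. The points at which no
tangent cone of $V$ is invariant under the translations of an
$(n-6)$-dimensional subspace form a set of Hausdorff dimension at most $n-7$.
\end{itemize}

Such cones may be singular and have multiplicity, so Corollary \ref{cones}
does not apply to them. We work instead with the limit of the measures
$|A|^2\,d\vol$.

\begin{lem}\label{nearcone}
Let $M_j^n$ be stable minimal submanifolds with globally flat normal bundles,
properly immersed in $B_{R_j}$, where $R_j\to\infty$. Suppose that $M_j$
converges as varifolds to a cone which is invariant under the translations of
a subspace $L$ of dimension $n-m$, with $3\le m\le6$. Then
$\int_{M_j\cap B_R}|A|^2\to0$ for every $R$.
\end{lem}

\begin{proof}
The volumes are locally bounded. By (\ref{int3}) and (\ref{int4}), so are the
integrals of $|A|^2$ and $|A|^4$. After passing to a subsequence, the measures
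$|A|^2d\vol_{M_j}$ converge to a Radon measure $\mu$ on $\rr^N$. It suffices to
show that $\mu=0$. Below, convergence in $L^p$ refers to the $L^p$ norms on
$M_j\cap B_R$ for each fixed $R$.

{\it Step 1.} Let $Y$ be the position vector $x$ or a constant vector in $L$.
Put $\kappa=1$ in the first case and $\kappa=0$ in the second. Since $Y$ is
tangent to the cone almost everywhere, $Y^\perp\to0$ in $L^2$. As $Y$ is
locally bounded, $Y^\perp\to0$ also in $L^4$. The functions
$z_\alpha=\la Y,\nu_\alpha\ra$ on $M_j$ satisfy
\begin{equation}\label{jacobi}
 \nabla z_\alpha=-A^\alpha Y^T,\qquad
 \nabla Y^T=\kappa I+\sum_\beta z_\beta A^\beta,\qquad
 \Delta z_\alpha=-\sum_\beta G_{\alpha\beta}z_\beta .
\end{equation}
Multiply the last equation by $\eta^2z_\alpha$, where $\eta$ is a cutoff
function, integrate and sum over $\alpha$. Since
$\sum|\nabla z_\alpha|^2=P(Y^T,Y^T)$, we get
\begin{equation}\label{Psmall}
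 \int_{M_j}\eta^2P(Y^T,Y^T)\le
 \int_{M_j}\big(4|\nabla\eta|^2+2\eta^2|A|^2\big)|Y^\perp|^2\to0 .
\end{equation}

{\it Step 2.} Let $f\in C_0^\infty(\rr^N)$. By Proposition \ref{basic}(ii),
$\int|A|^2\dv Z=2\int\la P,\nabla Z\ra$ for $Z=fY^T$. By (\ref{jacobi}), this
says that
$$
\int_{M_j}|A|^2\big(\la Df,Y^T\ra+(n-2)\kappa f\big)
=2\int_{M_j}\Big(P(Y^T,\nabla f)+f\la P,A^{Y^\perp}\ra\Big).
$$
The integrand on the right is at most
$P(Y^T,Y^T)^{1/2}|A||Df|+|f||A|^3|Y^\perp|$ in absolute value. Its integral
tends to zero by Step 1 and H\"older's inequality. On the left we may replace
$Y^T$ by $Y$ in the limit. Hence
$$
\int\big(\la Df,Y\ra+(n-2)\kappa f\big)d\mu=0 .
$$
So $\mu$ is invariant under the translations of $L$, and
$\mu(t\Omega)=t^{n-2}\mu(\Omega)$ for Borel sets $\Omega$ and $t>0$. Write
$x=y+w$ with $y\perp L$ and $w\in L$, and let $\rho=|y|$. Since $m>2$, the
image of $\mu$ under the map $x\mapsto(\rho,w)$ is
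\begin{equation}\label{image}
 a\,\rho^{m-3}d\rho\,dw
\end{equation}
for a constant $a\ge0$.

{\it Step 3.} Away from $L$, let $X=y^T/\rho^2$. Then $|X|\le1/\rho$. If $e_i$
is an orthonormal basis of $L$, minimality gives
$$
\dv X=\frac1{\rho^2}\Big(n-\sum_i|e_i^T|^2-\frac{2|y^T|^2}{\rho^2}\Big)
\ge\frac{m-2}{\rho^2}.
$$
Let $\phi\in C_0^\infty(\rr^N\setminus L)$. Insert (\ref{kato2}) in
(\ref{int2}) and integrate by parts. We obtain
$$
\int_{M_j}|A|^2\Big(\frac{2(m-3)}{\rho^2}\phi^2+4\phi\la D\phi,X\ra-|D\phi|^2\Big)
\le2n\int_{M_j}\phi^2P(X,X).
$$
Since $y=x-\sum\la x,e_i\ra e_i$, Step 1 shows that $y^\perp\to0$ in $L^2$ and
that the right side tends to zero. Therefore
\begin{equation}\label{limit}
 \int\Big(\frac{2(m-3)}{\rho^2}\phi^2+\frac4{\rho^2}\phi\la D\phi,y\ra
 -|D\phi|^2\Big)d\mu\le0 .
\end{equation}

Take $\phi=\rho^{-b}\psi(\log\rho)\chi(w)$, where $b=\frac12(m-4)$,
$\psi\in C_0^\infty(\rr)$, $\chi\in C_0^\infty(L)$ and $\int_L\chi^2=1$. If
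$L=\{0\}$, take $\chi=1$. Note that
$$
2(m-3)\psi^2+4\psi(\psi'-b\psi)-(\psi'-b\psi)^2=(2-b^2)\psi^2+m\psi\psi'-\psi'^2 .
$$
By (\ref{image}), with $s=\log\rho$, inequality (\ref{limit}) becomes
$$
a\int_\rr\big((2-b^2)\psi^2-\psi'^2\big)ds
\le a\int_\rr e^{2s}\psi^2ds\int_L|D\chi|^2dw .
$$
Since $3\le m\le6$, we have $2-b^2\ge1$. So we can fix $\psi$ for which the
integral on the left is positive. We can then make $\int_L|D\chi|^2$ as small
as we wish. This forces $a=0$, that is, $\mu=0$.
\end{proof}

\begin{thm}\label{bernstein}
Let $M^n$, $2\le n\le6$, be a connected stable minimal submanifold, properly
immersed in $\rr^{n+q}$, with globally flat normal bundle and Euclidean volume
growth. Then $M$ is an $n$-plane.
\end{thm}

\begin{proof}
If $n=2$, then $M$ is a two-sided surface in some $\rr^3$ by Proposition
\ref{basic}(iv), and the result is that of \cite{dcp,fs}. Let $n\ge3$, and let
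$R_j^{-1}M$ converge to a cone. Lemma \ref{nearcone} with $L=\{0\}$ and $m=n$
gives $R_j^{2-n}\int_{M\cap B_{R_j}}|A|^2\to0$. By Theorem \ref{small},
$|A|\le1/R_j$ on $M\cap B_{R_j/2}$ for large $j$. Hence $A\equiv0$.
\end{proof}

\begin{thm}\label{compact}
Let $M_j^n$, $n\ge3$, be stable minimal submanifolds with globally flat normal
bundles, properly immersed in an open set $U\subset\rr^N$, with locally bounded
volumes. Then there are a subsequence and a relatively closed set $Z\subset U$
such that the second fundamental forms of the $M_j$ are uniformly bounded on
each compact subset of $U\setminus Z$. The set $Z$ is empty if $n\le6$, and has
Hausdorff dimension at most $n-7$ if $n\ge7$.
\end{thm}

\begin{proof}
By (a) and (\ref{int3}), we may assume that $M_j\to V$ and
$|A|^2d\vol_{M_j}\to\mu$ in $U$. Let $Z$ be the set of points having no
neighborhood on which the second fundamental forms are uniformly bounded. It
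is closed in $U$. Let $m=\min(n,6)$. Suppose that $V$ has a tangent cone at $p$
which is invariant under a subspace of dimension $n-m$. By (a) and (b), it
suffices to show that $p\notin Z$.

Let $r_i\to0$ be scales which produce this cone. Choose $j(i)$ so large that
$r_i^{-1}(M_{j(i)}-p)$ converges to the same cone and
$$
r_i^{2-n}\mu(B_{2r_i}(p))\le
r_i^{2-n}\int_{M_{j(i)}\cap B_{2r_i}(p)}|A|^2+\frac1i .
$$
The right side tends to zero by Lemma \ref{nearcone}. Fix $i$ with
$\mu(B_{2r_i}(p))<\e_0r_i^{n-2}$. Then
$\int_{M_j\cap B_{r_i}(p)}|A|^2<\e_0r_i^{n-2}$ for all large $j$. By Theorem
\ref{small}, $|A|\le1/r_i$ on $M_j\cap B_{r_i/2}(p)$ for these $j$. Hence
$p\notin Z$.
\end{proof}

\begin{rem}
The dimension bounds in both theorems are sharp. There is a smooth nonflat area
minimizing hypersurface $H\subset\rr^8$ asymptotic to the Simons cone
\cite{bdg,hs}. For $n\ge7$, the product $H\times\rr^{n-7}$, placed in any
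$\rr^{n+q}$, satisfies the other assumptions of Theorem \ref{bernstein}. For its
rescalings by factors tending to zero, $Z=\{0\}\times\rr^{n-7}$.
\end{rem}

We end with a curvature estimate whose constant does not depend on the
codimension.

\begin{cor}
Let $3\le n\le6$ and $\Lambda>0$. There is a constant $C(n,\Lambda)$ such that
the following holds for all $q$. Let $M^n$ be a stable minimal submanifold with
globally flat normal bundle, properly immersed in $B_R\subset\rr^{n+q}$, with
$\vol(M)\le\Lambda R^n$. Then $|A|\le C(n,\Lambda)/R$ at every point of $M$
which is mapped to the origin.
\end{cor}

\begin{proof}
We may assume that $R=1$ and that $M$ is connected. By Proposition
\ref{basic}(iv), we may also assume that the ambient space is $\rr^{2n-1}$. A
sequence of such submanifolds with unbounded curvature at the origin would
contradict Theorem \ref{compact}.
\end{proof}

\end{document}
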